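\documentclass[12pt,twoside,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\sh}{\mathsf{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Optimal conditions for the density formula]{Turán determinants of unbounded Jacobi matrices: Optimal conditions for the density formula}
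\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Turán determinants, absolutely continuous spectrum, Christoffel functions, periodically modulated Jacobi matrices.}
\subjclass[2020]{Primary: 42C05. Secondary: 47B36.}

\begin{document}

\begin{abstract}
We study orthonormal polynomials with unbounded, periodically modulated recurrence coefficients in the regular case. We find a necessary and sufficient condition for the scaled Turán determinants to recover, in measure, the density of the measure of orthogonality. We also show that the density is positive almost everywhere when the variation of the coefficients, of any order, is square summable over natural blocks, and that the exponent two is sharp. Asymptotics of Christoffel functions and examples are included.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_n > 0$ and $b_n \in \RR$ for $n \in \NN = \{0,1,\ldots\}$. The recurrence
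\[
p_{-1} = 0, \quad p_0 = 1, \qquad a_{n-1} p_{n-1}(x) + b_n p_n(x) + a_n p_{n+1}(x) = x p_n(x)
\]
defines polynomials orthonormal with respect to a probability measure $\mu$ on $\RR$. We write $\mu'$ for the density of its absolutely continuous part. Our subject is the recovery of $\mu'$ from the scaled \emph{$N$-shifted Turán determinants}
\[
S_n(x) = a_{n+N-1} \big( p_n(x) p_{n+N-1}(x) - p_{n-1}(x) p_{n+N}(x) \big),
\]
where $N \geq 1$ is fixed. For bounded coefficients this is a classical topic, see \cite{GVA, MNT87}.

Throughout the article we work in the unbounded \emph{regular case}, that is, we assume
\begin{enumerate}[(a)]
\item $\displaystyle \sum_{n=0}^\infty \frac{1}{a_n} = \infty$,
\item $\displaystyle \lim_{n \to \infty} a_n = \infty, \quad \lim_{k \to \infty} \frac{b_{kN+i}}{a_{kN+i}} = q_i, \quad \lim_{k \to \infty} \frac{a_{kN+i-1}}{a_{kN+i}} = r_i > 0$,
\item $\displaystyle \discr \calF < 0, \quad \text{where} \quad \calF = \prod_{i=0}^{N-1} \begin{pmatrix} 0 & 1 \\ -r_i & -q_i \end{pmatrix}$.
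\end{enumerate}
Here $\discr X = (\tr X)^2 - 4 \det X$, and in matrix products the index increases from right to left. By (a) the measure $\mu$ is unique. Set
\[
\nu_n(x) = \frac{\sqrt{-\discr \calF}}{2 \pi |S_n(x)|}.
\]
Świderski \cite[Theorem 1]{Sw}, extending a result of Aptekarev and Geronimo \cite{AG}, assumed in addition that $(1/a_n)$ and $(b_n/a_n)$ have bounded $N$-variation and that $(a_{n+N}/a_n)$ has bounded variation. He proved that $\mu$ is then absolutely continuous, with a continuous positive density given by
\begin{equation} \label{eq:formula}
\mu' = \lim_{n \to \infty} \nu_n.
\end{equation}
The most general result of this kind known to us is due to Świderski and Trojan \cite[Theorem B]{ST1}, who replaced bounded variation by the Stolz class. All these hypotheses are of $\ell^1$ type.

Our first theorem identifies what \eqref{eq:formula} really requires. For $j \geq 1$ let $k_j$ be the least $k$ such that $\sum_{n < kN} 1/a_n \geq j$, and define the \emph{blocks}
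\[
I_j = \{ n : k_j N \leq n < k_{j+1} N \}.
\]
Thus $\sum_{n \in I_j} 1/a_n \to 1$. Let
\[
B_n(z) = \begin{pmatrix} 0 & 1 \\ -\frac{a_{n-1}}{a_n} & \frac{z - b_n}{a_n} \end{pmatrix}, \qquad \Pi_{j,k} = \prod_{n = k_j N}^{kN-1} B_n(0).
\]
The relevant condition is that inside the blocks the transfer matrices at the origin asymptotically commute with $\calF$:
\begin{equation} \label{eq:C} \tag{C}
\lim_{j \to \infty} \ \max_{k_j \leq k \leq k_{j+1}} \big\| \Pi_{j,k} \, \calF \, \Pi_{j,k}^{-1} - \calF \big\| = 0.
\end{equation}

\begin{theorem}[Necessary and sufficient condition] \label{thm:1}
Assume (a)--(c).
\begin{enumerate}[(i)]
\item If \eqref{eq:C} holds, or if $\mu$ is singular, then $\nu_n \to \mu'$ in measure on bounded sets.
\item If \eqref{eq:C} holds, then $\nu_n \to \mu'$ locally uniformly on every open interval on which $\mu$ is absolutely continuous with a positive Dini continuous density.
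\item If $(S_n)$ converges in measure to a finite function on some set of positive Lebesgue measure, then \eqref{eq:C} holds.
\end{enumerate}
In particular, \eqref{eq:formula} holds in measure on bounded sets if and only if $\mu$ is singular or \eqref{eq:C} is satisfied.
\end{theorem}

Hence, with no regularity assumption at all, the density formula is correct at almost every point where $S_n$ has a finite limit. For compactly supported measures, results in the spirit of (i) go back to Máté, Nevai and Totik \cite{MNT87} and to Khrushchev \cite{Kh}. Uniform asymptotics under a local Dini condition were obtained on the unit circle by Badkov \cite{Ba}, for measures in the Szegő class. No condition of Szegő type is needed in (ii).

We turn to conditions on the variation of the coefficients. Let $\Delta_N x_n = x_{n+N} - x_n$. For a fixed order $m \geq 1$ put
\[
\delta_j = \sum_{n \in I_j} \sum_{s=1}^m \bigg( \Big| \Delta_N^s \frac{1}{a_n} \Big| + \Big| \Delta_N^s \frac{b_n}{a_n} \Big| + \Big| \Delta_N^s \frac{a_{n-1}}{a_n} \Big| \bigg)^{m/s}.
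\]

\begin{theorem}[Square-summable variation] \label{thm:2}
Assume (a)--(c) and let $m \geq 1$.
\begin{enumerate}[(i)]
\item If $\delta_j \to 0$, then \eqref{eq:C} holds.
\item If $\delta \in \ell^2$, then $\mu' > 0$ almost everywhere, $\log \mu' \in L^1_{\mathrm{loc}}(\RR)$, and $\log \nu_n \to \log \mu'$ in $L^1_{\mathrm{loc}}(\RR)$.
\item If $\delta \in \ell^p$ for some $p < 2$, then for almost every $x$ the limit $g(x) = \lim_{n} S_n(x)$ exists, is finite and non-zero, and
\[
\mu'(x) = \frac{\sqrt{-\discr \calF}}{2 \pi |g(x)|}.
\]
\item If $\delta \in \ell^1$, then the convergence in (iii) is locally uniform, $g$ is continuous without zeros, and $\mu$ is absolutely continuous.
\end{enumerate}
\end{theorem}

The condition $\delta \in \ell^1$ is the Stolz condition, so (iv) is the known result \cite{ST1}. We include it for comparison. For $m=1$ it contains \cite[Theorem 1]{Sw}, because
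\[
\Delta_N \frac{a_{n-1}}{a_n} = \frac{a_{n-1}}{a_{n+N}} \Big( \frac{a_{n+N-1}}{a_{n-1}} - \frac{a_{n+N}}{a_n} \Big).
\]
The conclusions of (iv) fail for $\delta \in \bigcap_{p>1} \ell^p$, see Example~\ref{ex:2}. For bounded Jacobi matrices with square-summable variation of order one, preservation of the absolutely continuous spectrum is due to Denisov \cite{De} and to Kaluzhny and Shamis \cite{KS}. The following consequence of Theorem~\ref{thm:2} is an unbounded counterpart of the theorem of Deift and Killip \cite{DK}.

\begin{corollary} \label{cor:1}
Let $(a,b)$ satisfy (a)--(c) with $\delta \in \ell^1$, and let $1 \leq p \leq 2$. If $\tilde{a}_n > 0$, $\tilde{b}_n \in \RR$ and
\[
\sum_{n=0}^\infty \frac{|\tilde{a}_n - a_n|^p + |\tilde{b}_n - b_n|^p}{a_n} < \infty,
\]
then $(\tilde{a}, \tilde{b})$ satisfies (a)--(c) with $\tilde{\delta} \in \ell^p$. In particular, $\tilde{\mu}' > 0$ almost everywhere.
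\end{corollary}

Square summability cannot be relaxed, whichever unperturbed matrix we start from.

\begin{theorem}[Sharpness] \label{thm:3}
Let $(a,b)$ satisfy (a)--(c) with $\delta \in \ell^1$. Suppose that $\beta_j \geq 0$, $\beta_j \to 0$ and $\sum_j \beta_j^2 = \infty$. Then there is a real sequence $\tilde{b}$, with $|\tilde{b}_n - b_n| \leq \beta_j$ for $n \in I_j$, such that the measure associated with $(a, \tilde{b})$ is singular.
\end{theorem}

For this pair $\tilde{\delta}_j = O(\delta_j + \beta_j + \beta_{j+1})$, so Theorem~\ref{thm:2}(ii) is false for every $\ell^p$ with $p > 2$.

One endpoint is left open: we do not know whether Theorem~\ref{thm:2}(iii) holds for $p=2$. On the unit circle the corresponding question is the nonlinear Carleson problem for the moduli of the polynomials, see \cite[Section 1.5]{BN} for its status. For $p=2$ we prove almost everywhere convergence of weighted Cesàro means instead. The critical case $\discr \calF = 0$ is not treated here.

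Section~\ref{sec:prelim} sets up coordinates and describes the transfer matrices over one block. Theorem~\ref{thm:1} is proved in Section~\ref{sec:turan}. Section~\ref{sec:variation} contains the proofs of Theorems~\ref{thm:2} and~\ref{thm:3} and of Corollary~\ref{cor:1}. In Section~\ref{sec:christoffel} we obtain the asymptotics of Christoffel functions and of the Cesàro means, and Section~\ref{sec:examples} gives examples.

\section{Preliminaries} \label{sec:prelim}

We write $y = \Im z$ and $\sigma_3 = \diag(1,-1)$. The letter $c$ denotes positive constants, and $|F|$ is the Lebesgue measure of a set $F$. Unless stated otherwise, the symbols $o$ and $O$ are uniform for $z$ in compact sets.

For an analytic function $P$ let $P^*(z) = \overline{P(\bar{z})}$. By $\calG$ we denote the group of analytic matrix functions
\begin{equation} \label{eq:G}
M = \begin{pmatrix} P & Q \\ Q^* & P^* \end{pmatrix}, \qquad \det M = 1.
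\end{equation}
At real points we put $d(M) = \log \|M\|$. Then $\cosh d(M) = |P|$ and $\sinh d(M) = |Q|$. Moreover,
\[
d(MM') \leq d(M) + d(M'), \qquad d(M^{-1}) = d(M),
\]
and $\big| \log |P + Q \zeta| \big| \leq d(M)$ for $|\zeta| = 1$.

By (b), $a_{n-N}/a_n \to r_0 \cdots r_{N-1}$. This number is at most $1$ since $a_n \to \infty$, and at least $1$ by (a). Hence $\det \calF = 1$, and the sequence given by $\alpha_{-1} = 1$, $\alpha_n = \alpha_{n-1}/r_n$ is $N$-periodic. For $k \geq 1$ set
\[
\varepsilon_k = \frac{1}{a_{kN-1}}, \qquad t_k = \sum_{l=1}^{k-1} \varepsilon_l, \qquad A = \sum_{i=0}^{N-1} \frac{1}{\alpha_i}.
\]
Then $\varepsilon_k a_{kN+i} \to \alpha_i$ for every $i$. Consequently,
\[
\frac{\varepsilon_{k+1}}{\varepsilon_k} \to 1, \qquad \sum_{n < kN} \frac{1}{a_n} \sim A t_k, \qquad t_{k_{j+1}} - t_{k_j} \to \frac{1}{A}.
\]

By (c), $\calF$ has eigenvalues $\ue^{\pm \ui \theta}$ with $\sin \theta \neq 0$. Choose the sign of $\theta$ and an eigenvector $(\phi_{-1}, \phi_0)^t$ for $\ue^{\ui \theta}$ so that $\Im(\bar{\phi}_{-1} \phi_0) = 1$. Extend it by $\phi_{n+1} = -r_n \phi_{n-1} - q_n \phi_n$, and put
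\[
\kappa = \frac{1}{2} \sum_{n=0}^{N-1} |\phi_n|^2, \qquad \Phi = \begin{pmatrix} \phi_{-1} & \bar{\phi}_{-1} \\ \phi_0 & \bar{\phi}_0 \end{pmatrix}, \qquad \Theta = \Phi^{-1} \calF \Phi = \ue^{\ui \theta \sigma_3}.
\]
Note that $\det \Phi = -2 \ui$. With $X_n = B_{n+N-1} \cdots B_n$ we define
\[
Y_k = \frac{\Phi^{-1} X_{kN} \Phi}{\sqrt{\det X_{kN}}} \in \calG, \qquad T_{k,l} = Y_{l-1} \cdots Y_k,
\]
and we introduce polynomials $Z_k$ by
\[
\sqrt{a_{kN-1}} \begin{pmatrix} p_{kN-1} \\ p_{kN} \end{pmatrix} = \Phi \begin{pmatrix} Z_k \\ Z_k^* \end{pmatrix}.
\]
Then $Y_k \to \Theta$ and $(Z_l, Z_l^*)^t = T_{k,l} (Z_k, Z_k^*)^t$. We shall use the following identity, valid for arbitrary invertible factors $Y_l$ and arbitrary matrices $R_l$:
\begin{equation} \label{eq:voc}
\prod_{l=k}^{n-1} Y_l R_l = T_{k,n} \prod_{l=k}^{n-1} T_{k,l}^{-1} R_l T_{k,l}.
\end{equation}

For $M$ as in \eqref{eq:G} and at a real point, the entries of $M \sigma_3 M^{-1} - \sigma_3$ have moduli $2|Q|^2$ and $2|PQ|$. Therefore \eqref{eq:C} is equivalent to
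\begin{equation} \label{eq:C2}
\lim_{j \to \infty} \ \max_{k_j \leq k \leq k_{j+1}} d\big(T_{k_j,k}(0)\big) = 0.
\end{equation}

If $(u_{-1}, u_0)^t = \Phi (U, V)^t$, then
\begin{equation} \label{eq:form}
\Im (u_0 \bar{u}_{-1}) = |U|^2 - |V|^2.
\end{equation}
Thus the Christoffel--Darboux formula reads
\begin{equation} \label{eq:CD}
|Z_k(z)|^2 - |Z_k^*(z)|^2 = y K_k(z), \qquad K_k(z) = \sum_{n < kN} |p_n(z)|^2 \geq 1.
\end{equation}
Since $p_{n-1}$ and $p_n$ have no common zero, $Z_k$ has no zeros in $\overline{\CC_+}$. The function $s_k = Z_k^*/Z_k$ satisfies $|s_k| < 1$ in $\CC_+$ and $|s_k| = 1$ on $\RR$. On $\RR$ we put
\[
w_k = \frac{1}{4 \pi |Z_k|^2}.
\]

\begin{lemma} \label{lem:1}
There is a matrix $\Lambda$ with diagonal $(-\ui \kappa, \ui \kappa)$ such that
\begin{equation} \label{eq:step}
Y_k(z) = Y_k(0) \big( \Id + \varepsilon_k z \Lambda + o(\varepsilon_k) \big).
\end{equation}
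Moreover, for real $x$ and $k = \lfloor n/N \rfloor$,
\begin{equation} \label{eq:turan}
S_n(x) = \big(4 \sin \theta + o(1)\big) |Z_k(x)|^2, \qquad \nu_n(x) = \big(1 + o(1)\big) w_k(x).
\end{equation}
\end{lemma}

\begin{proof}
Define $\mathfrak{X}(z)$ like $\calF$, with $-q_i$ replaced by $z/\alpha_i - q_i$. Expanding the product $X_{kN}(z)$ gives \eqref{eq:step} with $\Lambda = \Phi^{-1} \calF^{-1} \mathfrak{X}'(0) \Phi$. We have $\tr \Lambda = 0$ because $\det \mathfrak{X} \equiv 1$. Let $u$ solve
\[
\alpha_{n-1} u_{n-1} + \alpha_n q_n u_n + \alpha_n u_{n+1} = z u_n, \qquad (u_{-1}, u_0) = (\bar{\phi}_{-1}, \bar{\phi}_0).
\]
The Wronskian $\alpha_{n-1} (\phi_{n-1} u_n - \phi_n u_{n-1})$ equals $-2\ui$ for $n=0$ and $-2 \ui (1 + z \Lambda_{22}) + O(z^2)$ for $n = N$. Its increments are $z \phi_n u_n = z |\phi_n|^2 + O(z^2)$. Hence $\Lambda_{22} = \ui \kappa$.

Next, let $n = kN+i$ and $v = (p_{kN-1}(x), p_{kN}(x))^t$. Then
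\[
S_n = -a_{n+N-1} \det(B v, B' X_{kN} v),
\]
where $B = B_{n-1} \cdots B_{kN}$ and $B' = B_{n+N-1} \cdots B_{kN+N}$. The matrices $B$ and $B'$ have a common limit with determinant $1/\alpha_{i-1}$, and $\varepsilon_k a_{n+N-1} \to \alpha_{i-1}$. Therefore
\[
\varepsilon_k S_n = -\det(v, \calF v) + o(\|v\|^2).
\]
Finally, $-\det(v, \calF v) = 4 \varepsilon_k |Z_k|^2 \sin \theta$, $\|v\|^2 \leq c \varepsilon_k |Z_k|^2$, and $\sqrt{-\discr \calF} = 2 |\sin \theta|$.
\end{proof}

\begin{lemma} \label{lem:2}
Assume \eqref{eq:C}. There are real numbers $\vartheta_{j,k}$ such that, uniformly for $k_j \leq k \leq k_{j+1}$,
\begin{equation} \label{eq:block}
T_{k_j,k}(z) = \exp \Big( \ui \big( \vartheta_{j,k} - \kappa (t_k - t_{k_j}) z \big) \sigma_3 \Big) + o(1).
\end{equation}
Moreover, $s_k \to 0$ locally uniformly in $\CC_+$, and on compact subsets of $\overline{\CC_+}$
\begin{equation} \label{eq:growth}
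\log |Z_k(z)| = \kappa t_k y + o(t_k).
\end{equation}
\end{lemma}

\begin{proof}
Since $\ue^{2 \ui \theta} \neq 1$, there is an off-diagonal matrix $\Xi$ such that $\Lambda + \Xi - \Theta^{-1} \Xi \Theta = -\ui \kappa \sigma_3$. Let $G_k = \Id + \varepsilon_k z \Xi$, which tends to $\Id$. By \eqref{eq:step},
\[
G_{k+1}^{-1} Y_k(z) G_k = Y_k(0) \big( \ue^{-\ui \kappa \varepsilon_k z \sigma_3} + o(\varepsilon_k) \big).
\]
By \eqref{eq:C2}, $T_{k_j,k}(0) = \ue^{\ui \vartheta_{j,k} \sigma_3} + o(1)$, so conjugation by this matrix changes the last bracket only by $o(\varepsilon_k)$. The sums of $\varepsilon_k$ over the blocks are bounded. Hence \eqref{eq:block} follows from \eqref{eq:voc} applied to the factors $Y_k(0)$.

As $|s_{k_j}| \leq 1$ in $\overline{\CC_+}$, formula \eqref{eq:block} gives there
\[
\log \frac{|Z_k|}{|Z_{k_j}|} = \kappa (t_k - t_{k_j}) y + o(1), \qquad |s_k| = \ue^{-2 \kappa (t_k - t_{k_j}) y} |s_{k_j}| + o(1).
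\]
Iterating over the blocks we obtain the remaining claims.
\end{proof}

Let
\[
\psi_n(z) = \int_\RR \frac{p_n(t)}{t - z} \ud \mu(t), \qquad z \in \CC_+.
\]
We recall a classical fact (see \cite[Chapters 1 and 2]{Ak} and \cite{Si}). For $h \in \CC_+$ and $n \geq 1$ the function
\[
\frac{\Im h}{\pi a_{n-1} |p_n + h p_{n-1}|^2}
\]
is a probability density on $\RR$. Its Stieltjes transform at $z \in \CC_+$ lies in the $n$th Weyl disc. This disc contains $\psi_0(z)$ and has diameter $\big( y \sum_{l<n} |p_l(z)|^2 \big)^{-1}$.

For $|\zeta| < 1$ put
\[
Z_k^\zeta = \frac{Z_k - \bar{\zeta} Z_k^*}{\sqrt{1 - |\zeta|^2}}, \qquad w_k^\zeta = \frac{1}{4 \pi |Z_k^\zeta|^2} = \frac{1 - |\zeta|^2}{|s_k - \zeta|^2} \, w_k \quad \text{on } \RR.
\]
This is the above density for $n = kN$ and $h = -\bar{\phi}_0'/\bar{\phi}_{-1}'$, where $\phi' = \phi + \zeta \bar{\phi}$. Hence
\begin{equation} \label{eq:weyl}
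\bigg| \int_\RR \frac{w_k^\zeta(t)}{t-z} \ud t - \psi_0(z) \bigg| \leq \frac{1}{y K_k(z)}.
\end{equation}
The moment problem is determinate, so $K_k \to \infty$ in $\CC_+$, and $w_k^\zeta \ud x \to \mu$ weakly. Thus for every compact $F$ and every non-negative $f \in C(F)$
\begin{equation} \label{eq:usc}
\limsup_{k \to \infty} \int_F f w_k^\zeta \ud x \leq \int_F f \ud \mu.
\end{equation}

In what follows $\Omega$ denotes an open upper half-disc of radius $R$ with a real centre. Its boundary consists of the diameter $J$ and the arc $\Gamma \subset \CC_+$.

\begin{lemma} \label{lem:3}
Let $F_k$ be analytic in $\Omega$, continuous on $\overline{\Omega}$ and uniformly bounded on $\partial \Omega$. If $F_k \to 0$ pointwise on $\Gamma$, then $\int_J F_k L \ud x \to 0$ uniformly for $L$ in compact subsets of $L^1(J)$.
\end{lemma}

\begin{proof}
For a polynomial $L$, move the integral to $\Gamma$ and use dominated convergence. Polynomials are dense in $L^1(J)$.
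\end{proof}

\section{Turán determinants and the measure of orthogonality} \label{sec:turan}

The functions $\psi_n$ form the square-summable solution of the recurrence. For $n \geq 1$ and $z \in \CC_+$ they satisfy
\[
\Im(\psi_n \bar{\psi}_{n-1}) < 0, \qquad a_{n-1} (p_{n-1} \psi_n - p_n \psi_{n-1}) = 1.
\]
Moreover, $\Im \psi_n(x + \ui 0) = \pi \mu'(x) p_n(x)$ almost everywhere. Define $U_k$ and $V_k$ by
\[
\sqrt{a_{kN-1}} \, (\psi_{kN-1}, \psi_{kN})^t = \Phi (U_k, V_k)^t.
\]
In view of \eqref{eq:form}, the three properties become
\begin{equation} \label{eq:UV}
|U_k| < |V_k|, \qquad Z_k V_k - Z_k^* U_k = \frac{\ui}{2}, \qquad U_k - \bar{V}_k = 2 \pi \ui \mu' Z_k,
\end{equation}
the last one on $\RR$. Put $f_k = U_k/V_k$ and $H_k = -2 \ui Z_k V_k - 1$. Then
\[
1 + 2 H_k = \frac{1 + s_k f_k}{1 - s_k f_k}
\]
has positive real part in $\CC_+$. Almost everywhere on $\RR$ we have
\begin{equation} \label{eq:bdry}
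|V_k|^2 - |U_k|^2 = \pi \mu', \qquad |U_k|^2 = U_k V_k + \pi \mu' H_k, \qquad \Re (1 + 2 H_k) = \frac{\mu'}{w_k}.
\end{equation}
Indeed, the first identity results from inserting the last relation of \eqref{eq:UV}, and its conjugate, into the middle one. Multiplying the last relation by $V_k$ gives $|V_k|^2 = U_k V_k + \pi \mu' (1 + H_k)$, whence the second. The third is a version of Khrushchev's formula \cite{Kh}. It follows from
\[
\frac{1 - |f_k|^2}{|1 - s_k f_k|^2} = 4 |Z_k|^2 \big( |V_k|^2 - |U_k|^2 \big).
\]

By \eqref{eq:turan} we may work with $w_k$ in place of $\nu_n$.

\begin{proof}[Proof of Theorem~\ref{thm:1}(i)]
A bounded part of $\{\mu' = 0\}$ can be exhausted, up to a set of small Lebesgue measure, by a compact set $F$ with $\mu(F) = 0$. By \eqref{eq:usc}, $\int_F w_k \ud x \to 0$. So $w_k \to 0$ in measure on bounded parts of $\{\mu' = 0\}$. This settles the singular case.

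Assume \eqref{eq:C}. By Lemma~\ref{lem:2}, $1 + 2 H_k \to 1$ in $\CC_+$. Hence the Herglotz measures of the functions $\Re(1 + 2H_k)$ converge vaguely to the Lebesgue measure. By \eqref{eq:bdry} their absolutely continuous parts have densities $\mu'/w_k$. Therefore, for every compact $F$,
\[
\limsup_{k \to \infty} \int_F \frac{\mu'}{w_k} \ud x \leq |F|.
\]
Suppose that $\mu'$ restricted to $F$ is positive and continuous, and that the singular part of $\mu$ does not charge $F$. Then \eqref{eq:usc} gives $\limsup_k \int_F w_k/\mu' \ud x \leq |F|$. Adding the two estimates we get
\[
\lim_{k \to \infty} \int_F \bigg( \sqrt{\frac{\mu'}{w_k}} - \sqrt{\frac{w_k}{\mu'}} \bigg)^2 \ud x = 0.
\]
By Lusin's theorem such sets $F$ exhaust every bounded part of $\{\mu' > 0\}$.
\end{proof}

The next proof borrows from M.~Riesz's proof of Fatou's theorem on power series the use of a weight vanishing at the ends of the interval.

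\begin{proof}[Proof of Theorem~\ref{thm:1}(ii)]
Fix a point $x_0$ of the given interval. Let $\Omega$ be centred at $x_0$, with $J$ inside the interval. By the Dini condition the functions $\psi_n$ extend continuously to $\overline{\Omega}$, and \eqref{eq:UV} and \eqref{eq:bdry} hold at all points of $J$. For the same reason the functions
\[
L_x(t) = \frac{\mu'(x) - \mu'(t)}{\mu'(t) (t - x)}, \qquad x \in J,
\]
form a compact subset of $L^1(J)$. We take $R$ so small that their norms are at most $1$.

We have $H_k \to 0$ in $\CC_+$, so Harnack's inequality gives $|H_k| \leq c/y$ on $\Gamma$. By \eqref{eq:CD},
\[
|U_k V_k| \leq |V_k|^2 = \frac{|1 + H_k|^2}{4 |Z_k|^2} \leq \frac{|1 + H_k|^2}{4 y K_k}.
\]
Thus on $\Gamma$ we have $|U_k V_k| \leq c/y^3$ and $U_k V_k \to 0$. Let $\chi(z) = (R^2 - (z - x_0)^2)^4$. Then $\chi \geq 0$ on $J$ and $|\chi| = (2Ry)^4$ on $\Gamma$. Cauchy's theorem and dominated convergence on $\Gamma$ show that
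\[
\int_J \frac{\chi(t) \big( U_k(t) V_k(t) + \pi \mu'(x) H_k(t) \big)}{t - x + \ui \eta} \ud t = o(1),
\]
uniformly in $x \in J$ and $\eta > 0$. By the second identity in \eqref{eq:bdry} this means that
\[
\int_J \frac{\mu'(x)}{\mu'(t)} \, \frac{\chi(t) |U_k(t)|^2}{t - x + \ui \eta} \ud t = \int_J \chi(t) U_k(t) V_k(t) \frac{\mu'(x) - \mu'(t)}{\mu'(t) (t - x + \ui \eta)} \ud t + o(1).
\]
Taking imaginary parts and letting $\eta \to 0$ we obtain, uniformly in $x \in J$,
\begin{equation} \label{eq:dini}
\pi \chi(x) |U_k(x)|^2 \leq \bigg| \int_J \chi U_k V_k L_x \ud t \bigg| + o(1).
\end{equation}

On $J$ we have $|U_k V_k| \leq |U_k|^2 + \pi \mu'/2$. Hence \eqref{eq:dini} implies
\[
\pi \max_J \chi |U_k|^2 \leq \max_J \chi |U_k|^2 + c,
\]
and so $\chi U_k V_k$ is uniformly bounded on $\partial \Omega$. By Lemma~\ref{lem:3} the right-hand side of \eqref{eq:dini} tends to $0$ uniformly. Therefore $U_k \to 0$ and $|V_k|^2 \to \pi \mu'$ uniformly near $x_0$. The last relation of \eqref{eq:UV} now gives $4 \pi |Z_k|^2 \to 1/\mu'$ uniformly near $x_0$.
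\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(iii)]
By \eqref{eq:turan}, $|Z_k|^2$ converges in measure to a finite function on a bounded set $E$ with $|E| > 0$. Write the limit as $1/(4 \pi w)$. Then $w > 0$, and $\int_E w \ud x \leq 1$ by Fatou's lemma.

Suppose that \eqref{eq:C2} fails. Then for some $\eta > 0$ and infinitely many $j$ there is a least $l_j \in (k_j, k_{j+1}]$ with $d(T_{k_j,l_j}(0)) \geq \eta$. Since $d(Y_k(0)) \to 0$, the matrices $T_{k_j,k}(0)$ with $k_j \leq k \leq l_j$ are uniformly bounded. By \eqref{eq:voc} and \eqref{eq:step} the entire functions $T_{k_j,l_j}$ are locally uniformly bounded. Along a subsequence they converge to a matrix \eqref{eq:G} with entire $P$, $Q$ and with $Q(0) \neq 0$.

We have $|Z_{l_j}/Z_{k_j}| \to 1$ in measure on $E$. Passing to a further subsequence we may assume that, almost everywhere on $E$,
\[
w_{k_j} \to w, \qquad |P + Q s_{k_j}| \to 1.
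\]
If $Q(x) \neq 0$, then the equation $|P(x) + Q(x) \zeta| = 1$ has exactly two solutions $\zeta_\pm(x)$ on the unit circle. So for almost every $x \in E$ the distance from $s_{k_j}(x)$ to $\{\zeta_+(x), \zeta_-(x)\}$ tends to $0$.

Choose $c_0$ and a set $E' \subset E$ with $|E'| > 0$, on which $Q \neq 0$ and $\mu' \leq c_0 w$, and which is not charged by the singular part of $\mu$. Given $\epsilon \in (0,1)$, there are points $\zeta_\pm$ of the unit circle and a compact set $F \subset E'$ with $|F| > 0$ such that $|\zeta_\pm(x) - \zeta_\pm| < \epsilon$ on $F$. Let $\xi_\pm = (1 - \epsilon) \zeta_\pm$. For almost every $x \in F$ and all large $j$, the point $s_{k_j}(x)$ is within $2 \epsilon$ of $\xi_+$ or $\xi_-$. Hence
\[
\liminf_{j \to \infty} \big( w_{k_j}^{\xi_+} + w_{k_j}^{\xi_-} \big) \geq \frac{w}{4 \epsilon} \quad \text{almost everywhere on } F.
\]
Fatou's lemma and \eqref{eq:usc} give
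\[
\frac{1}{4 \epsilon} \int_F w \ud x \leq 2 \mu(F) \leq 2 c_0 \int_F w \ud x,
\]
which is false for small $\epsilon$. This proves (iii).

The last assertion of the theorem follows from (i) and (iii), since by \eqref{eq:turan} the sign of $S_n$ on a bounded set is eventually constant.
\end{proof}

\section{Variation of the coefficients} \label{sec:variation}

Put $\eta_j = \delta_j + \delta_{j+1}$. The first lemma is an analytic version of the iterated diagonalization of Stolz \cite{St}, see also \cite{ST1}.

\begin{lemma} \label{lem:4}
Suppose that $\delta_j \to 0$. Then \eqref{eq:C} holds. Moreover, for every $R > 0$ and all large $k$ there are $C_k \in \calG$, defined near the disc $|z| \leq 2R$ and tending to $\Id$ uniformly on it, such that the off-diagonal entries of
\[
M_j = C_{k_{j+1}}^{-1} T_{k_j, k_{j+1}} C_{k_j}
\]
are $O(\eta_j)$ on this disc.
\end{lemma}

\begin{proof}
Let
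\[
\xi_k(z) = \Big( \frac{a_{n-1}}{a_n}, \frac{z - b_n}{a_n} : kN \leq n < (k+1)N \Big) \in \CC^{2N}.
\]
Then $\xi_k(z)$ tends to a real vector $\xi_\infty$, and $Y_k(z) = \mathcal{Y}(\xi_k(z))$ for a matrix $\mathcal{Y}$ analytic near $\xi_\infty$.

Consider the ring $\calI_0$ of germs of analytic functions of finitely many variables $x_0, x_1, \ldots \in \CC^{2N}$ at the base point $x_0 = x_1 = \cdots = \xi_\infty$. It carries the involution $*$ and the shift $\sh$, defined by $\sh x_h = x_{h+1}$. Let $\Delta = \sh - 1$. For $s \geq 1$ let $\calI_s$ be the ideal generated by the products of one coordinate of each of the vectors
\[
\Delta^{s_1} x_{h_1}, \ldots, \Delta^{s_l} x_{h_l}, \qquad s_i \geq 1, \quad s_1 + \cdots + s_l = s.
\]
We have $\Delta \calI_0 \subset \calI_1$ by the fundamental theorem of calculus. The rule $\Delta(FG) = (\Delta F)(\sh G) + F \Delta G$ then gives $\Delta \calI_s \subset \calI_{s+1}$ for every $s$.

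Let $W$ be a matrix of germs of the form \eqref{eq:G}, equal to $\Theta$ at the base point, with $Q \in \calI_s$. At the base point $P - P^* = 2 \ui \sin \theta \neq 0$. So the equation
\[
P v + Q = v (Q^* v + P^*)
\]
has a solution $v \in \calI_0$ vanishing there. In fact $v = Q/(P^* - P + Q^* v) \in \calI_s$. Put
\[
C = \frac{1}{\sqrt{1 - v v^*}} \begin{pmatrix} 1 & v \\ v^* & 1 \end{pmatrix}.
\]
The matrix $(\sh C)^{-1} W C$ is again of the form \eqref{eq:G} and equals $\Theta$ at the base point. Its upper right entry is a multiple of
\[
P v + Q - (\sh v)(Q^* v + P^*) = -(Q^* v + P^*) \Delta v \in \calI_{s+1}.
\]
We start from $W = \mathcal{Y}(x_0)$, repeat this step $m$ times, and substitute $x_h = \xi_{k+h}(z)$. We obtain $C_k \in \calG$ tending to $\Id$ and matrices $W_k = C_{k+1}^{-1} Y_k C_k$ whose upper right entries $Q_k$ come from one element of $\calI_m$.

Let $e_k$ be the maximum of $|Q_k|$ on the disc. If $s_1 + \cdots + s_l = m$, then $|u_1 \cdots u_l| \leq \sum_i |u_i|^{m/s_i}$. Since the lengths of the blocks tend to infinity, for large $j$ we get
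\[
\sum_{k_j \leq k < k_{j+1}} e_k \leq c \eta_j.
\]
In particular, for $k_j \leq k \leq k_{j+1}$,
\[
d\big(T_{k_j,k}(0)\big) \leq d\big(C_k(0)\big) + d\big(C_{k_j}(0)\big) + c \eta_j,
\]
which proves \eqref{eq:C2}.

Finally, $W_k(z) = W_k(0) + O(\varepsilon_k)$, so the diagonal entries of $W_k(z)$ have moduli at most $1 + e_k + c \varepsilon_k$. Split each factor of $M_j = W_{k_{j+1}-1} \cdots W_{k_j}$ into its diagonal and off-diagonal parts and expand the product. The off-diagonal entries of $M_j$ are bounded by
\[
\prod_k (1 + e_k + c \varepsilon_k) \cdot \Big( \prod_k (1 + e_k) - 1 \Big) = O(\eta_j). \qedhere
\]
\end{proof}

\begin{remark}
The same proof works with $\xi_k(z) = X_{kN}(z)$, a matrix polynomial of degree at most $N$. So Theorem~\ref{thm:2} remains true with
\[
\delta_j = \sum_{k_j \leq k < k_{j+1}} \sum_{s=1}^m \sup_{|x| \leq 1} \| \Delta_N^s X_{kN}(x) \|^{m/s},
\]
which corresponds to the form of the hypothesis used in \cite{ST1}.
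\end{remark}

From now on in this section $\Omega$ is centred at $0$, so that $J = [-R,R]$. For $x \in J$ and $j \leq l$ put $d_{j,l}(x) = d(M_{l-1}(x) \cdots M_j(x))$. The next estimate is a local sum rule in the spirit of \cite{DK, Ki, De}.

\begin{lemma} \label{lem:5}
Suppose that $\delta_j \to 0$. Then for all large $j$ and all $l > j$
\[
\int_{-R}^R (R^2 - x^2) \log \cosh d_{j,l}(x) \ud x \leq c \sum_{i=j}^{l-1} \eta_i^2.
\]
\end{lemma}

\begin{proof}
Let $(P_i, Q_i)$ be the first row of $M_i$, and let $\tau_i = t_{k_{i+1}} - t_{k_i}$. By \eqref{eq:block}, the function $\log |P_i^*/P_i| + 2 \kappa \tau_i y$ is harmonic and $o(1)$ for $|z| \leq 2R$. It vanishes on the real line, so it is $o(1) y$ on $\overline{\Omega}$. Put $\gamma_i = Q_i/P_i$. By Lemma~\ref{lem:4} and Cauchy's estimates, on $\overline{\Omega}$ and for large $i$,
\[
|P_i^*/P_i| \leq \ue^{-\kappa y/A}, \qquad |\gamma_i| + |\gamma_i^*| \leq c \eta_i, \qquad |\gamma_i^* - \bar{\gamma}_i| \leq c \eta_i y.
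\]
Write the first column of $M_{i-1} \cdots M_j$ as $u_i (1, \zeta_i)^t$. Then $u_j = 1$, $\zeta_j = 0$, and
\[
u_{i+1} = P_i (1 + \gamma_i \zeta_i) u_i, \qquad \zeta_{i+1} = \frac{P_i^*}{P_i} \cdot \frac{\zeta_i + \gamma_i^*}{1 + \gamma_i \zeta_i}.
\]
The map $\zeta \mapsto (\zeta + \bar{\gamma}_i)/(1 + \gamma_i \zeta)$ preserves the closed unit disc. Hence, if $|\zeta_i| \leq 1$, then
\[
|\zeta_{i+1}| \leq \ue^{-\kappa y/A} \min \big( 1 + c \eta_i y, \ |\zeta_i| + c \eta_i \big).
\]
If $j$ is large, it follows by induction that $u_i \neq 0$ and $|\zeta_i| \leq 1$ on $\overline{\Omega}$ for all $i \geq j$. Let $\Sigma = \sum_{i=j}^{l-1} \eta_i^2$. Young's convolution inequality gives $\sum_{i=j}^{l-1} |\zeta_i|^2 \leq c \Sigma/y^2$. Therefore the function
\[
F = \sum_{i=j}^{l-1} \log (1 + \gamma_i \zeta_i),
\]
which is analytic near $\overline{\Omega}$, satisfies $|F| \leq c \Sigma/y$. Since $|R^2 - z^2| = 2Ry$ on $\Gamma$, Cauchy's theorem yields
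\[
\bigg| \int_{-R}^R (R^2 - x^2) F(x) \ud x \bigg| \leq c \Sigma.
\]
It remains to note that on $J$ we have
\[
\log \cosh d_{j,l} = \log |u_l| = \Re F + \sum_{i=j}^{l-1} \log |P_i|, \qquad \log |P_i| \leq \tfrac{1}{2} |Q_i|^2 \leq c \eta_i^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Part (i) is contained in Lemma~\ref{lem:4}. Fix $R$, let $J' = [-R/2, R/2]$, and define $\hat{Z}_j$ by
\begin{equation} \label{eq:hat}
(\hat{Z}_j, \hat{Z}_j^*)^t = C_{k_j}^{-1} (Z_{k_j}, Z_{k_j}^*)^t.
\end{equation}
By \eqref{eq:turan} and \eqref{eq:block}, uniformly on $J$,
\begin{equation} \label{eq:compare}
\log \nu_n = -\log (4 \pi |\hat{Z}_j|^2) + o(1) \quad (n \in I_j), \qquad \Big| \log \frac{|\hat{Z}_l|}{|\hat{Z}_j|} \Big| \leq d_{j,l}.
\end{equation}
Since $\min(d, d^2) \leq c \log \cosh d$, Lemma~\ref{lem:5} gives
\begin{equation} \label{eq:L2}
\int_{J'} \min (d_{j,l}, d_{j,l}^2) \ud x \leq c \sum_{i=j}^{l-1} \eta_i^2.
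\end{equation}

(ii) By \eqref{eq:L2}, $\int_{J'} d_{j,l} \ud x \to 0$ as $j, l \to \infty$. Hence $(\log \nu_n)$ is a Cauchy sequence in $L^1(J')$. By Theorem~\ref{thm:1}(i) its limit is $\log \mu'$.

(iii) We may assume that $1 \leq p < 2$. We use a bisection argument as in Christ and Kiselev \cite{CK}. Let $\rho_{j,l} = \min(1, d_{j,l})$ and $\Sigma = \sum_{i=j}^{l-1} \eta_i^p$. By \eqref{eq:L2}, $\|\rho_{j,l}\|_{L^2(J')} \leq c_1 \Sigma^{1/p}$ for some constant $c_1$. We claim that
\begin{equation} \label{eq:max}
\Big\| \max_{j \leq i \leq l} \rho_{j,i} \Big\|_{L^2(J')} \leq c_2 \Sigma^{1/p}, \qquad c_2 = \frac{c_1}{1 - 2^{1/2 - 1/p}}.
\end{equation}
We argue by induction on $l - j$, the case $l = j$ being trivial. Choose $h \in [j, l)$ such that the sums of $\eta_i^p$ over $j \leq i < h$ and over $h < i < l$ are both at most $\Sigma/2$. By subadditivity of $d$,
\[
\max_{j \leq i \leq l} \rho_{j,i} \leq \rho_{j,h+1} + \Big( \max_{j \leq i \leq h} \rho_{j,i}^2 + \max_{h < i \leq l} \rho_{h+1,i}^2 \Big)^{1/2}.
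\]
The norm of the right-hand side is at most $c_1 \Sigma^{1/p} + \sqrt{2} c_2 (\Sigma/2)^{1/p} = c_2 \Sigma^{1/p}$, which proves \eqref{eq:max}.

Consequently, $\sup_{l \geq j} \rho_{j,l} \to 0$ almost everywhere on $J'$ along a subsequence of indices $j$. By \eqref{eq:compare}, $\log \nu_n$ converges almost everywhere on $J'$, and by (ii) its limit is $\log \mu'$. The sign of $S_n$ is eventually that of $\sin \theta$.

(iv) Here $d_{j,l} \leq c \sum_{i \geq j} \eta_i$ on $J$. So $\log \nu_n$ and $\log w_k$ converge uniformly on $J$. As $w_k \ud x \to \mu$ weakly, $\mu$ is absolutely continuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Let $e_n = (|\tilde{a}_n - a_n| + |\tilde{b}_n - b_n|)/a_n$. Then $\sum_n a_n^{p-1} e_n^p < \infty$, so $e_n \to 0$ and (a)--(c) are preserved. By Hölder's inequality,
\[
\Big( \sum_{n \in I_j} e_n \Big)^p \leq c \sum_{n \in I_j} a_n^{p-1} e_n^p,
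\]
so the block sums of $e$ belong to $\ell^p$. The three sequences in the definition of $\delta$ change by $O(e_{n-1} + e_n)$. Since $\tilde{a}_n/a_n \to 1$, each block of $\tilde{a}$ meets boundedly many blocks of $a$, and conversely. Hence $\tilde{\delta} \in \ell^p$.
\end{proof}

To prove sharpness we use random signs, as in Kiselev, Last and Simon \cite{KLS}. Theorem~\ref{thm:1} takes the place of subordinacy theory.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $\omega_j = \pm 1$ be independent symmetric signs. Put
\[
\tilde{b}_{kN} = b_{kN} + \omega_j \beta_j e_k, \qquad k_j \leq k < k_{j+1},
\]
where $e_k \in [-1,1]$ are deterministic numbers chosen below, and leave the other $b_n$ unchanged. For all signs $\tilde{\delta}_j \to 0$, so the perturbed coefficients satisfy \eqref{eq:C}. We have
\[
\tilde{Y}_k = Y_k (\Id + \omega_j \beta_j e_k \varepsilon_k \mathcal{N}), \qquad \mathcal{N} = \Phi^{-1} \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix} \Phi, \qquad \mathcal{N}_{12} = \frac{\ui}{2} \bar{\phi}_0^2 \neq 0.
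\]
By \eqref{eq:voc} and \eqref{eq:block},
\[
\tilde{T}_{k_j,k_{j+1}} = T_{k_j,k_{j+1}} \big( \Id + \omega_j \beta_j L_j + O(\beta_j^2) \big), \qquad L_j = \sum_{k = k_j}^{k_{j+1}-1} e_k \varepsilon_k T_{k_j,k}^{-1} \mathcal{N} T_{k_j,k}.
\]
The upper right entries $\ell_j$ of $L_j$ form a normal family of entire functions, and
\[
\ell_j(0) = \mathcal{N}_{12} \sum_k e_k \varepsilon_k \ue^{-2 \ui \vartheta_{j,k}} + o(1).
\]
In each block we take either $e_k = \cos 2 \vartheta_{j,k}$ or $e_k = \sin 2 \vartheta_{j,k}$, whichever gives $\sum_k e_k^2 \varepsilon_k \geq \frac{1}{2} \sum_k \varepsilon_k$. Then $\liminf_j |\ell_j(0)| > 0$. By Montel's theorem and the identity theorem,
\begin{equation} \label{eq:lower}
\liminf_{j \to \infty} \int_E |\ell_j|^2 \ud x > 0 \qquad \text{for every bounded $E$ with $|E| > 0$}.
\end{equation}

Fix $R \in \NN$, $R \geq 1$. Let $C_k$ and $M_j$ be given by Lemma~\ref{lem:4} for the \emph{unperturbed} coefficients. Define $\hat{Z}_j$ by \eqref{eq:hat} with $\tilde{Z}_{k_j}$ in place of $Z_{k_j}$, and let $\hat{s}_j = \hat{Z}_j^*/\hat{Z}_j$. This function depends only on the signs $\omega_i$ with $i < j$. For large $j$ we have $|\hat{s}_j| \leq 2$ on $\overline{\Omega}$, and by Lemma~\ref{lem:2}, $\hat{s}_j \to 0$ on $\Gamma$.

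The vector $(\hat{Z}_j, \hat{Z}_j^*)^t$ is carried to the next one by $M_j R_j^{\omega_j}$, where
\[
R_j^\pm = \Id \pm \beta_j C_{k_j}^{-1} L_j C_{k_j} + O(\beta_j^2) \in \calG.
\]
Let $(P_j^\pm, Q_j^\pm)$ be the first row of $R_j^\pm$, and let $h_j^\pm = \log |P_j^\pm + Q_j^\pm \hat{s}_j|$, which is $O(\beta_j)$. Since $\sum_j \eta_j < \infty$, on $J$ we have
\[
\log |\hat{Z}_l| = O(1) + \frac{1}{2} \sum_{j < l} (h_j^+ + h_j^-) + \frac{1}{2} \sum_{j < l} \omega_j (h_j^+ - h_j^-),
\]
where the sums start from a fixed large index. For fixed $x$ the last sum is a martingale with increments $O(\beta_j)$. By the strong law of large numbers for martingales it is almost surely $o(\Sigma_l)$, where $\Sigma_l = \sum_{j<l} \beta_j^2$. By Fubini's theorem we can fix signs for which this holds for every $R$ and almost every $x \in J$.

Let $\gamma_j^\pm = Q_j^\pm/P_j^\pm$. Then $\gamma_j^\pm = O(\beta_j)$ and $\gamma_j^+ + \gamma_j^- = O(\beta_j^2)$. Hence
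\[
\log \big( (1 + \gamma_j^+ \hat{s}_j)(1 + \gamma_j^- \hat{s}_j) \big) = \beta_j^2 F_j
\]
for analytic functions $F_j$ with $|F_j| \leq c |\hat{s}_j|$ on $\overline{\Omega}$. As $|P_j^\pm|^2 = 1 + |Q_j^\pm|^2$ on $J$, we get there
\[
h_j^+ + h_j^- = \beta_j^2 \big( |\ell_j|^2 + \Re F_j + o(1) \big).
\]

Suppose that $E = J \cap \{\tilde{\mu}' > 0\}$ has positive measure. By Theorem~\ref{thm:1}(i), $\log |\hat{Z}_l|$ converges in measure on $E$ to a finite function. So the uniformly bounded functions
\[
\frac{1}{\Sigma_l} \sum_{j<l} \beta_j^2 \big( |\ell_j|^2 + \Re F_j \big)
\]
tend to $0$ in measure on $E$, and so do their integrals over $E$. But $\int_E F_j \ud x \to 0$ by Lemma~\ref{lem:3}, which contradicts \eqref{eq:lower}. Hence $\tilde{\mu}' = 0$ almost everywhere.
\end{proof}

\section{Convergence of Christoffel functions} \label{sec:christoffel}

Let $\lambda_n(x) = \big( \sum_{l=0}^n p_l^2(x) \big)^{-1}$ be the Christoffel function. In the Stolz class its asymptotics were found in \cite[Theorem 1.2]{ST2}, and for bounded variation in \cite[Corollary 3]{Sw}. The following result is an unbounded analogue of the theorem of Máté, Nevai and Totik \cite{MNT91}.

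\begin{theorem} \label{thm:4}
Assume (a)--(c) and \eqref{eq:C}. If $\log \mu'$ is integrable on an open interval, then for almost every $x$ in this interval
\[
\lim_{n \to \infty} \lambda_n(x) \sum_{l=0}^n \frac{1}{a_l} = \frac{\pi A}{\kappa} \mu'(x), \qquad
\lim_{n \to \infty} \frac{\sum_{l=1}^n |S_l(x)|/a_l}{\sum_{l=1}^n 1/a_l} = \frac{\sqrt{-\discr \calF}}{2 \pi \mu'(x)}.
\]
In particular, if $\delta \in \ell^2$, then both formulas hold almost everywhere on $\RR$.
\end{theorem}

For $N=1$ the constant $\pi A/\kappa$ equals $\pi \sqrt{4 - q_0^2}$.

We shall use the diagonal case of a theorem of Eichinger, Lukić and Simanek \cite[Theorem 1.2]{ELS}. Suppose that the moment problem is determinate and that $\Im \psi_0/\pi$ has a non-tangential limit $\mu'(x) \in (0, \infty)$ at $x$. Put $\rho_k = \mu'(x) K_k(x)$. Then for every $u > 0$
\begin{equation} \label{eq:ELS}
\lim_{k \to \infty} \frac{K_k(x + \ui u/\rho_k)}{K_k(x)} = \frac{\sinh 2 \pi u}{2 \pi u}.
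\end{equation}
Note that $\rho_k \to \infty$, because $\mu(\{x\}) = 0$.

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Let $x$ be a Lebesgue point of $|\log \mu'|$ at which \eqref{eq:ELS} applies. Let $\Omega$ be centred at $x$, with $J$ inside the interval. Put
\[
\Psi_k(z) = \log \big( y K_k(z) \big) - 2 \kappa t_k y.
\]
By \eqref{eq:CD} and Lemma~\ref{lem:2}, $\Psi_k = o(t_k)$ on compact subsets of $\CC_+$. On $\overline{\Omega}$ we have
\[
1 \leq K_k \leq c + c \sum_{l<k} \varepsilon_l |Z_l|^2.
\]
Together with \eqref{eq:growth} these facts give, uniformly on $\Gamma$,
\begin{equation} \label{eq:arc}
\log K_k - 2 \kappa t_k y \leq o(t_k), \qquad -\Psi_k \leq o(t_k) + |\log y|.
\end{equation}
For the second bound, treat separately $y \geq \eta$ and $y < \eta$, and let $\eta \to 0$.

Let $z_0 = x + \ui y_0$ with $0 < y_0 < R/2$, and let $\omega$ be the harmonic measure of $\Omega$ at $z_0$. On $J$ its density is at most the Poisson kernel of $\CC_+$, and on $\Gamma$ it is at most $c y_0$. The estimates below are uniform in $y_0$.

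Let $P$ be a polynomial of degree less than $kN$ with $\|P\|_{L^2(\mu)} = 1$ and $|P(z_0)|^2 = K_k(z_0)$. Then $|P|^2 \leq K_k$ everywhere, and $\log |P|^2 - 2 \kappa t_k y$ is subharmonic. By \eqref{eq:arc} and Jensen's inequality,
\begin{align}
\Psi_k(z_0) &\leq \log y_0 + o(t_k) y_0 + \log \Big( 1 + \int_J |P|^2 \mu' \ud \omega \Big) + \int_J |\log \mu'| \ud \omega \notag \\
&\leq o(t_k) y_0 + c, \label{eq:up}
\end{align}
since $\int_J |P|^2 \mu' \ud \omega \leq 1/(\pi y_0)$.

For the opposite bound we let $\zeta$ depend on the point, as in Bessonov and Denisov \cite{BD}, and take $\zeta = s_k(z_0)$. By \eqref{eq:CD}, $|Z_k^\zeta|^2 \geq y K_k$ in $\CC_+$, with equality at $z_0$. The function $2 \kappa t_k y - \log |Z_k^\zeta|^2$ is harmonic near $\overline{\Omega}$, and it equals $\log (4 \pi w_k^\zeta)$ on $J$. By \eqref{eq:arc}, Jensen's inequality and \eqref{eq:weyl},
\begin{equation} \label{eq:down}
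-\Psi_k(z_0) \leq o(t_k) y_0 + c + \log \Big( 1 + 4 \Im \psi_0(z_0) + \frac{4}{y_0 K_k(z_0)} \Big).
\end{equation}

Now take $y_0 = u/\rho_k$ with a fixed $u \geq 1$. By \eqref{eq:ELS},
\[
y_0 K_k(z_0) \to \frac{\sinh 2 \pi u}{2 \pi \mu'(x)}.
\]
So \eqref{eq:up} and \eqref{eq:down} give, for large $k$,
\[
\Big| \log \sinh 2 \pi u - \big( 2 \kappa + o(1) \big) u \frac{t_k}{\rho_k} \Big| \leq c,
\]
with $c$ independent of $u$. Letting $k \to \infty$ and then $u \to \infty$, we see that $t_k/\rho_k \to \pi/\kappa$. That is,
\begin{equation} \label{eq:K}
\lim_{k \to \infty} \frac{K_k(x)}{t_k} = \frac{\kappa}{\pi \mu'(x)}.
\end{equation}
This is the first formula along $n = kN-1$. The general case follows by monotonicity, since $t_{k+1}/t_k \to 1$.

For the second formula let $v_k = \varepsilon_k Z_k(x)^2$. For $0 \leq i < N$ we have
\[
p_{kN+i}(x) = \sqrt{\varepsilon_k} \big( 2 \Re (\phi_i Z_k) + o(|Z_k|) \big),
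\]
and hence
\[
\sum_{i=0}^{N-1} p_{kN+i}^2(x) = \big( 4 \kappa + o(1) \big) |v_k| + 2 \Re \Big( v_k \sum_{i=0}^{N-1} \phi_i^2 \Big).
\]
In particular $\sum_k |v_k| = \infty$. Since $v_{k+1} = (\ue^{2 \ui \theta} + o(1)) v_k$, we get
\[
(\ue^{2 \ui \theta} - 1) \sum_{l<k} v_l = v_k - v_1 + o \Big( \sum_{l<k} |v_l| \Big) = o \Big( \sum_{l<k} |v_l| \Big).
\]
Thus $K_k(x) \sim 4 \kappa \sum_{l<k} |v_l|$. On the other hand, by \eqref{eq:turan},
\[
\sum_{1 \leq n < kN} \frac{|S_n(x)|}{a_n} \sim 4 A |\sin \theta| \sum_{l<k} |v_l|.
\]
The second formula now follows from \eqref{eq:K} and monotonicity. The last assertion is a consequence of Theorem~\ref{thm:2}(i) and (ii).
\end{proof}

\section{Examples} \label{sec:examples}

In all the examples $N = m = 1$, $q_0 = 0$ and $r_0 = 1$.

\begin{example}[Perturbed Hermite polynomials] \label{ex:1}
Let $a_n = \sqrt{(n+1)/2}$. Then $n \in I_j$ is comparable to $j^2$. If $b_n \to 0$, then $\delta_j \to 0$, so \eqref{eq:formula} holds in measure.

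Suppose that $b_n = O(n^{-\gamma})$, with no further regularity. The Stolz condition covers all such sequences only for $\gamma > 1/2$. By Corollary~\ref{cor:1} and Theorem~\ref{thm:2}, for $\gamma > 1/4$ we have $\mu' > 0$ and \eqref{eq:formula} almost everywhere. For $\gamma = 1/4$ the measure can be singular, by Theorem~\ref{thm:3} with $\beta_j = j^{-1/2}$.

Boundedness of $b$ does not suffice for \eqref{eq:formula}. Let $b_n = (-1)^n$. For even $n$,
\[
B_{n+1}(0) B_n(0) = -\Id - \frac{1}{a_n} \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} + O \Big( \frac{1}{n} \Big).
\]
Hence $\|T_{k_j,k_{j+1}}(0)\| \to \ue^{1/2}$, and \eqref{eq:C} fails. The diagonal part of the Jacobi matrix anticommutes with the Hermite matrix $\mathcal{H}$. So the square of the Jacobi matrix is $\mathcal{H}^2 + \Id$, and $\mu$ is absolutely continuous. Nevertheless, by Theorem~\ref{thm:1}(iii), $S_n$ has a finite limit on no set of positive measure.
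\end{example}

\begin{example}[Singularities at the origin] \label{ex:2}
The following two families appear in \cite{Sw}. In both of them $b_n \equiv 0$ and $a_{n-1}/a_n = 1 + O(1/n)$, and one finds $\delta_j = O(1/j)$.

The generalized Hermite polynomials have $2 a_{2k}^2 = 2k + 1 + t$ and $2 a_{2k+1}^2 = 2k+2$, where $t > -1$. Their weight is proportional to $|x|^t \ue^{-x^2}$. For $t \neq 0$ it vanishes or is unbounded at $0$, so no Stolz condition holds with $N = 1$. Still, by Theorem~\ref{thm:1}(ii), the classical Turán determinants recover the weight locally uniformly on $\RR \setminus \{0\}$.

Next, let $a_0 = 1$ and $a_{2k-1} = a_{2k} = k^\gamma$, where $1/2 < \gamma < 1$. Then $p_{2k+1}(0) = 0$ and $|p_{2k}(0)| = k^{-\gamma}$ for $k \geq 1$, so $\mu$ has an atom at $0$. Thus a singular part can appear under the hypothesis of Theorem~\ref{thm:2}(iii) for every $p > 1$.
\end{example}

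\end{document}
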